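# Closed scaling equations for the conductance distribution in Brownian motion ensembles: Application to coupled chaotic dots and to disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full conductance distribution is studied in the two unitary Brownian motion ensembles of quantum transport. For the $S$-matrix ensemble, which describes the crossover $2\times$CUE $\to$ CUE, we show that the cumulant generating function obeys a single partial differential equation. For the transfer matrix ensemble, which describes a disordered wire, we replace the infinite hierarchy of moment equations by four coupled equations with a Lax representation. They are exact for every length $L$ and channel number $N$, including the thick wire limit, and they do not contain $N$. They determine all cumulants recursively from two explicit functions of the length, and they also reduce to one scalar equation. The distribution of the largest transmission eigenvalue obeys a similar system, of Yajima–Oikawa type. As an application we obtain the metallic asymptotics of all conductance cumulants of a thick wire. With $s=L/(Nl)\to0$, the cumulant of order $n\ge3$ equals $\frac18(n-1)!\,\zeta(4n)(-16s/\pi^4)^n+O(s^{n+2})$.

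## I. Introduction

The conductance $g=\sum_jT_j$ of a phase coherent sample is a random quantity. A scaling theory should therefore describe how its whole distribution changes with the sample size. In a wire, the transmission eigenvalues $T_j$ obey the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [2], which Beenakker and Rejaei solved for broken time reversal symmetry ($\beta=2$) [3].

Frahm and Pichard [1] treated this equation together with Dyson's Brownian motion of the $S$-matrix, which they applied to two coupled dots. In both ensembles they expressed the correlation functions as determinants and calculated $\langle g\rangle$ and $\langle g^2\rangle$ exactly (see also [4]). For thick wires these two moments agree with the $\sigma$-model [5].

Brouwer and Frahm later extended the equivalence with the $\sigma$-model to the three symmetry classes [6]. Recently, Wang and Wolfs [7] proved the limiting local statistics of the $\beta=2$ wire and uniform expansions of the mean and variance of $g$. Dheer, Kumar and Bandyopadhyay [8] obtained means and variances for coupled dots with unequal leads.

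These works do not give an evolution equation for the distribution of $g$ itself. The equation for $\langle g^n\rangle$ contains higher powers of the $T_j$, and the resulting hierarchy [9] is infinite. The distribution in the crossover to localization has been studied by approximate methods [10]. More is known for a single chaotic cavity, where Osipov and Kanzieper [11] reduced the problem to a Painlevé V equation (see [12] for $\beta=1,4$). Their derivation uses the Jacobi form of the joint density, which the Brownian motion ensembles do not have.

The higher cumulants $\kappa_n$ of a metal raise a related question. Altshuler, Kravtsov and Lerner [13] estimated $\kappa_n\sim\langle g\rangle^{2-n}$, but in a wire this term vanishes for $n=3$ [14]. Stenberg and Särkkä [15] proved the cancellation for higher $n$, evaluated further cumulants by computer, and proposed a corrected scaling form. We have not found the leading coefficient for general $n$ in the literature.

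In this work we obtain closed equations for both ensembles. The main result is the system (3.4) for the wire. From it we deduce that, for $N\to\infty$ followed by $s=L/(Nl)\to0$, where $l$ is the mean free path,

$$
\kappa_n=\frac{\delta_{n1}}{s}+\frac{\delta_{n2}}{15}+\frac{(n-1)!}{8}\,\zeta(4n)\left(-\frac{16s}{\pi^4}\right)^{n}+O(s^{n+2})
\tag{1.1}
$$

for every fixed $n\ge1$. Here $\zeta$ is Riemann's function. The new content of (1.1) is the closed coefficient and the proof for all $n$.

Our tool is the Wronskian construction of solutions of the constrained Kadomtsev–Petviashvili hierarchy [16]. The construction is known, and we prove the version we need in Appendix A. The observation made here is that it applies to both transport problems, with an operator of order at most three.

Section II states the Wronskian identities and applies them to the $S$-ensemble. Section III treats the wire: the closed system, the recursion for the cumulants, the thick wire limit and the largest transmission eigenvalue. Section IV proves (1.1). The two ensembles are compared in Section V, and Section VI is a summary. Appendix B contains two estimates that are uniform in $N$.

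## II. $S$-Brownian motion ensemble

### A. Definitions and Wronskian identities

We write $g_k=\sum_jT_j^k$, so that the shot noise power is $p=g-g_2$, and we define

$$
F=\langle e^{zg}\rangle,\qquad U=\ln F=\sum_{n\ge1}\kappa_n\frac{z^n}{n!},\qquad \langle X\rangle_z=\frac{\langle Xe^{zg}\rangle}{F}.
\tag{2.1}
$$

Our time is $s=4t$, where $t$ is the time of Ref. [1]. Primes and $\partial$ denote $z$-derivatives, and dots denote $s$-derivatives. We put $\vartheta=z\partial$ and $\mu_n=n(n+1)$.

In both ensembles the joint density is known [1,3] to be

$$
\mathcal P_N(x;s)\propto\prod_{i<j}(x_j-x_i)\,\det\big[\partial_s^m w(x_j,s)\big]_{0\le m<N,\ 1\le j\le N}.
\tag{2.2}
$$

Here $w$ is the one-channel density, with $w_s=\Lambda w$ and $w(x,0)=\delta(x)$.

- For the $S$-ensemble started from two independent CUEs, $x=T$ and $\Lambda=\partial_T\,T(1-T)\,\partial_T$.
- For the wire, $x=\lambda=(1-T)/T$ and $\Lambda=\partial_\lambda\,\lambda(1+\lambda)\,\partial_\lambda$.

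Consider now any function $f(z,s)$ with $f_s=\mathcal Df$, where $\mathcal D$ is an $s$-independent differential operator in $z$ of order at most three. Set

$$
\tau_n=\det[\partial^i\partial_s^jf]_{0\le i,j<n},\qquad \tau_0=1,\qquad
\tilde q=\frac{\tau_{N+1}}{\tau_N},\qquad \tilde r=\frac{\tau_{N-1}}{\tau_N},
\tag{2.3}
$$

and assume that $\tau_N\tau_{N-1}\ne0$. Let $\mathcal W$ be the monic operator of order $N$ that annihilates $f,\dots,\partial_s^{N-1}f$. We parametrize it as

$$
\mathcal W=\partial^N-U'\partial^{N-1}+\tfrac12(U''+U'^2-V)\,\partial^{N-2}+\cdots,\qquad U'=\tau_N'/\tau_N .
\tag{2.4}
$$

Let $d_3\partial^3+d_2\partial^2+d_1\partial+d_0$ be the differential part of $\partial^N\mathcal D\,\partial^{-N}$. Appendix A proves that

$$
U_{zs}=\tilde q\tilde r,\qquad V_s=\tilde q'\tilde r-\tilde q\tilde r',\qquad
\tilde q_s=B\tilde q,\qquad \tilde r_s=-B^\dagger\tilde r,
\tag{2.5}
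$$

where $B^\dagger$ is the formal adjoint of

$$
\begin{aligned}
B={}&d_3\partial^3+d_2\partial^2+(d_1+d_3'U'+3d_3U'')\,\partial+d_0\\
&+(d_2'-d_3'')U'+(2d_2-d_3')U''+\tfrac32d_3U'''+d_3'V+\tfrac32d_3V'.
\end{aligned}
\tag{2.6}
$$

These equations are closed. The first one holds for every $N$ and is the two-dimensional Toda equation.

When $f$ is a superposition of exponentials $e^{zT}$ and $\tau_N$ is proportional to $F$, Andréief's integration formula gives $\mathcal W=\langle\prod_j(\partial-T_j)\rangle_z$. The function $U$ of (2.4) can then be taken to be that of (2.1), and $V=\langle g_2\rangle_z$.

### B. Crossover from two CUEs to one CUE

Take $f=\int_0^1e^{zT}w\,dT$. By (2.2) and Andréief's formula, $\tau_n$ equals the generating function $F$ for $n$ channels times a positive function of $s$. Integration by parts gives $\mathcal D=(z-\vartheta)(\vartheta+1)$.

We have $\partial^N\vartheta\,\partial^{-N}=\vartheta+N$ and $\partial^Nz\,\partial^{-N}=z+N\partial^{-1}$. The differential part of $\partial^N\mathcal D\,\partial^{-N}$ is therefore $z(\vartheta+2N+1)-(\vartheta+N)(\vartheta+N+1)$, and (2.6) becomes

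$$
B=-\partial z^2\partial+h\,\partial+b_0,\qquad h=z^2-2Nz,\qquad b_0=(2N+1)z-\mu_N-2\vartheta^2U.
\tag{2.7}
$$

The field $V$ has dropped out. At $s=0$ we have $U=0$ and $\mathcal D^mf=m!\,z^m+\cdots$, so that $\tilde q=N!^2$ and $\tilde r=(N-1)!^{-2}$. Expansion of (2.5) in powers of $z$ gives a triangular system of ordinary differential equations. These initial values therefore determine all cumulants.

To eliminate the auxiliary fields, write $\tilde q=\rho e^{\chi}$ and $\tilde r=\rho e^{-\chi}$, with $\rho^2=U_{zs}>0$. The last two equations of (2.5) become

$$
(\rho^2)_s=\big[\rho^2(h-2z^2\chi')\big]',\qquad
\chi_s=-\frac{(z^2\rho')'}{\rho}+h\chi'-z^2\chi'^2-\frac{h'}2+b_0 .
$$

Integrating the first from $z=0$ gives $h-2z^2\chi'=U_{ss}/U_{zs}$. We insert this in the $z$-derivative of the second and obtain

$$
W_s=2z^2\,\partial\left[\frac{(z^2\rho')'}{\rho}+\frac{W^2}{4z^2}+2\vartheta^2U-\frac{z^2}{4}-Nz\right],\qquad
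W=\frac{U_{ss}}{U_{zs}},\quad \rho=\sqrt{U_{zs}}.
\tag{2.8}
$$

This is a single equation for the conductance distribution throughout the crossover.

At $z=0$, Eq. (2.5) gives $\dot\kappa_1=N^2e^{-2Ns}$. The lowest nontrivial order of (2.8) is

$$
[(\partial_s+2N)^2-4]\,\frac{\dot\kappa_2}{2\dot\kappa_1}=4\kappa_1-2N .
$$

The mean and variance of Ref. [1] satisfy both relations.

## III. $M$-Brownian motion ensemble

### A. Closed equations for the conductance distribution

Let $y=1+\lambda=1/T$, and take

$$
f(z,s)=\int_0^\infty y^{N-1}e^{z/y}\,w(\lambda,s)\,d\lambda .
\tag{3.1}
$$

The density $w$ decays faster than any power of $\lambda$. Each $z$-derivative lowers the power of $y$ by one. Thus (2.2) gives $\tau_N(z,s)=\tau_N(0,s)F$, and likewise

$$
\frac{\tau_{N\pm1}(z,s)}{\tau_{N\pm1}(0,s)}=\frac{\big\langle e^{zg}\prod_jT_j^{\pm1}\big\rangle_{N\pm1}}{\big\langle\prod_jT_j^{\pm1}\big\rangle_{N\pm1}} .
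\tag{3.2}
$$

The subscript is the number of channels, and $s$ is kept fixed. None of these functions vanishes for real $z$.

From

$$
\Lambda y^k=k(k+1)y^k-k^2y^{k-1}
\tag{3.3}
$$

we find $\mathcal D=(\vartheta-N+1)(\vartheta-N)-(\vartheta-N+1)^2\partial$. The conjugation removes $N$ completely:

$$
\partial^N\mathcal D\,\partial^{-N}=\partial z^2\partial-\mathcal K,\qquad \mathcal K=\partial z\,\partial z\,\partial=z^{-1}\vartheta^3 .
$$

Hence $d_3=-z^2$, $d_2=z^2-3z$, $d_1=2z-1$ and $d_0=0$. With $A_0=3z^2U''+2zU'$, Eq. (2.6) reads

$$
B=\partial z^2\partial-\mathcal K-A_0\partial-\tfrac12A_0'+2\vartheta^2U-2zV-\tfrac32z^2V'.
$$

The replacement $\partial\to\partial+\frac13$ removes the term $\partial z^2\partial$. We therefore put $\nu_N=(-1)^NN!\,(N-1)!$ and introduce

$$
q=e^{-z/3}\tilde q/\nu_N,\qquad r=-\nu_Ne^{z/3}\tilde r,\qquad Y=\tfrac23U'-V=\langle p-g/3\rangle_z .
$$

The field $Y$ measures the departure of the shot noise from the one-third law [17]. Eqs. (2.5) now take the form

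$$
\boxed{
\begin{aligned}
&U_{zs}=-qr,\qquad Y_s=q'r-qr',\\
&q_s+\mathcal Kq+Aq'+\tfrac12A'q=Cq,\\
&r_s+\mathcal Kr+Ar'+\tfrac12A'r=-Cr,\\
&A=3z^2U''+2zU'-\tfrac13z^2,\qquad C=\tfrac32z^2Y'+2zY+\tfrac2{27}z^2-\tfrac13 .
\end{aligned}}
\tag{3.4}
$$

The system is exact for all $N\ge1$, $s>0$ and real $z$. Its Lax form is given at the end of Appendix A.

We shall see in (3.8) that $q$ and $r$ are positive at $z=0$. By (3.2) they are then positive for all real $z$. Thus $\langle g\rangle_z$ decreases strictly with the length, for every bias $z$.

To reduce (3.4) to one equation, put

$$
P=qr=-U_{zs},\qquad \ell=\frac{\vartheta P}{2P},\qquad \chi=\tfrac12\ln\frac qr,\qquad \eta=\vartheta\chi=\frac{zY_s}{2P}.
$$

Then $\vartheta\ln q=\ell+\eta$, and

$$
\vartheta^3q/q=(\ell+\eta)^3+3(\ell+\eta)\vartheta(\ell+\eta)+\vartheta^2(\ell+\eta).
$$

The corresponding expressions for $r$ follow by $\eta\to-\eta$. We divide the two evolution equations by $q$ and $r$, respectively. Their sum gives $zP_s=-\vartheta[P(\ell^2+2\vartheta\ell+3\eta^2+A)]$, which we integrate from $z=0$. This and their difference yield

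$$
U_{ss}=P\,(\ell^2+2\vartheta\ell+3\eta^2+A),
\tag{3.5}
$$

$$
\chi_s=C-z^{-1}(\mathcal N+A\eta),\qquad \mathcal N=\eta^3+3\ell^2\eta+3\vartheta(\ell\eta)+\vartheta^2\eta .
\tag{3.6}
$$

Eq. (3.5) expresses $\eta^2$ through $U$ alone. It thus fixes the length derivative of the biased shot noise, up to a choice of sign, in terms of the conductance distribution.

Since $C_s=3\vartheta(P\eta)+P\eta$, applying $\vartheta\partial_s$ to (3.6) gives

$$
\eta_{ss}=\vartheta\big[3\vartheta(P\eta)+P\eta-z^{-1}\partial_s(\mathcal N+A\eta)\big].
\tag{3.7}
$$

Every term is odd in $\eta$, so the choice of square root in (3.5) does not matter. Together, (3.5) and (3.7) are one algebraic partial differential equation for $U$.

### B. Boundary values and recursion for the cumulants

The channel number enters through the values at $z=0$:

$$
\begin{aligned}
q(0,s)&=\Phi_N(s)=\int_0^\infty dk\;2k\tanh(\pi k)\,\frac{|\Gamma(N+\frac12+ik)|^2}{N!\,(N-1)!}\,e^{-(k^2+1/4)s},\\
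r(0,s)&=\Theta_N(s)=\sum_{m=0}^{N-1}(2m+1)\,\frac{N!\,(N-1)!}{(N-1-m)!\,(N+m)!}\,e^{-\mu_ms}.
\end{aligned}
\tag{3.8}
$$

To derive them we use two formulas of Ref. [1], where $P_m$ is the Legendre polynomial:

$$
\int P_m(2y-1)\,w\,d\lambda=e^{\mu_ms},\qquad
\int\frac wy\,d\lambda=\int_0^\infty dk\;2k\tanh(\pi k)\,|\Gamma(\tfrac12+ik)|^2e^{-(k^2+1/4)s}.
$$

At $z=0$, $\tau_n$ is the Wronskian in $s$ of the functions $\int y^{N-1-i}w\,d\lambda$ with $0\le i<n$. The first $N$ of these span the exponentials $e^{\mu_ms}$, $m<N$. Hence

$$
\tilde q(0,s)=\prod_{m<N}(\partial_s-\mu_m)\int\frac wy\,d\lambda=\nu_N\Phi_N(s).
\tag{3.9}
$$

By Cramer's rule, $\tilde r$ is the last diagonal entry of the inverse of the matrix defining $\tau_N$. At $z=0$ this matrix is a product of three factors: the matrix expanding powers of $y$ in the $P_m(2y-1)$, the matrix $\mathrm{diag}(e^{\mu_ms})$, and the Vandermonde matrix $(\mu_m^j)$. Inverting the factors gives

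$$
\tilde r(0,s)=\sum_{m<N}\frac{P_m(-1)\,e^{-\mu_ms}}{\prod_{j\ne m}(\mu_m-\mu_j)}=-\frac{\Theta_N(s)}{\nu_N}.
$$

Here we used $\prod_{j\ne m}(\mu_m-\mu_j)=(-1)^{N-1-m}(N-1-m)!\,(N+m)!/(2m+1)$. This proves (3.8).

Denote the coefficients of $z^n$ in $q,r,Y$ by $q_n,r_n,Y_n$. Appendix B shows that $\langle g\rangle\le1/s$. Since $0\le g\le N$, all $\kappa_n$ and $Y_n$ vanish as $s\to\infty$. Eq. (3.4) is then equivalent to

$$
\begin{aligned}
\kappa_{n+1}&=n!\int_s^\infty\sum_{j+k=n}q_jr_k\,ds',\qquad
Y_n=-\int_s^\infty\sum_{j+k=n+1}(j-k)\,q_jr_k\,ds',\\
(n+1)^3q_{n+1}&=-\dot q_n-\sum_{j=1}^{n+1}\Big(n+1-\frac j2\Big)A_j\,q_{n+1-j}+\sum_{j=0}^nC_j\,q_{n-j},
\end{aligned}
\tag{3.10}
$$

together with the last equation for $r$ in place of $q$ and $-C_j$ in place of $C_j$. The coefficients are

$$
A_j=\frac{(3j-1)\kappa_j}{(j-1)!}-\frac{\delta_{j2}}3,\qquad C_0=-\frac13,\qquad C_j=\frac{3j+1}2\,Y_{j-1}+\frac{2\delta_{j2}}{27}\quad(j\ge1).
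$$

Knowing $q_j,r_j$ for $j\le n$, one obtains $\kappa_{n+1}$ and $Y_{n-1}$, and then $q_{n+1}$ and $r_{n+1}$. The system with these boundary values therefore has exactly one power series solution. Because $F$ is entire, this solution determines the conductance distribution.

The first step, $-\dot\kappa_1=\Phi_N\Theta_N$, is the result of Ref. [1] for $-\partial_s\langle g\rangle=\langle g^2\rangle$. The order $z^2$ of (3.5) gives the third cumulant in terms of the first two and the mean shot noise:

$$
\dot\kappa_3=-\frac{\ddot\kappa_2}4-\kappa_1\dot\kappa_2+\frac{3\,(\dot Y_0^2-\dot\kappa_2^2)}{8\langle g^2\rangle}+\frac{\langle g^2\rangle}2\Big(5\kappa_2-\frac13\Big).
\tag{3.11}
$$

### C. Thick wire limit

The $N$-dependent ratios in (3.8) lie between 0 and 1 and tend to 1. For $\Phi_N$ the bound follows from $|\Gamma(N+\frac12+ik)|^2\le\Gamma(N+\frac12)^2\le N!\,(N-1)!$. Consequently $\Phi_N$ and $\Theta_N$ converge, with all derivatives, to

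$$
\Phi=\int_0^\infty dk\;2k\tanh(\pi k)\,e^{-(k^2+1/4)s}=w(0,s),\qquad
\Theta=\sum_{m\ge0}(2m+1)e^{-\mu_ms}.
\tag{3.12}
$$

For $s\ge s_0>0$, and uniformly in $N$, all derivatives of $\Theta_N$ are bounded and all derivatives of $\Phi_N$ are $O(e^{-s/4})$. By induction in (3.10), the first property holds for $r_n$, and the second for $q_n$, $\kappa_n$ and $Y_n$. Dominated convergence then shows that each coefficient converges with all its derivatives.

It remains to control the sums over $n$. The bound (B2) makes $F$ uniformly bounded on compact sets of complex $z$ and of $s>0$. The same holds for $FY$, because $|p-g/3|\le g$, and for $F_s$, by (B1).

Let $Q_\pm$ be the two functions (3.2). The first equation of (3.4) says that

$$
\Phi_N\Theta_N\,Q_+Q_-=F'F_s-FF_s' .
$$

Each $Q_\pm$ is the moment generating function of a nonnegative variable. Hence $Q_\pm\ge1$ for $z\ge0$, and $|Q_\pm(z)|\le Q_\pm(|z|)$. The bound on the product therefore bounds each factor.

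It follows that $F$, $FY$ and $Q_\pm$ converge locally uniformly to entire functions of $z$. The law of $g$ converges with all its exponential moments. Since (3.4) expresses the $s$-derivatives through $z$-derivatives, it passes to the limit. Thus (3.4)–(3.11) hold for the thick wire, with the boundary values (3.12).

### D. Largest transmission eigenvalue

Let $E(x,s)$ be the probability that all $T_j<1/\cosh^2x$, at finite $N$. We apply Section II A with $\lambda=\sinh^2x$ in the role of $z$, and with

$$
f(\lambda,s)=\int_\lambda^\infty\frac{(\lambda'-\lambda)^{N-1}}{(N-1)!}\,w(\lambda',s)\,d\lambda' .
$$

By (2.2), $\tau_N$ is proportional to $E$, and $\tau_{N-1}$ to $\langle\prod_j(\lambda_j-\lambda)_+\rangle_{N-1}>0$. The factors depend only on $s$.

The operator

$$
\mathcal D=\lambda(1+\lambda)\partial_\lambda^2-(N-1)(1+2\lambda)\partial_\lambda+N(N-1)
$$

satisfies $\partial_\lambda^N\mathcal D=\Lambda\partial_\lambda^N$. Hence $f_s-\mathcal Df$ is a polynomial in $\lambda$. It decays at infinity, so it vanishes.

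Eq. (2.6) now gives $B=\Lambda+\frac12(\ln E)_{xx}$, where $\Lambda=\frac14(\partial_x^2+2\coth2x\,\partial_x)$. In terms of $(\hat q,\hat r)=\sqrt{\sinh2x}\,(\tilde q,\tilde r)$ we obtain

$$
\begin{gathered}
(\ln E)_{xs}=\hat q\hat r,\qquad 4\hat q_s=\hat q_{xx}+\Omega\hat q,\qquad -4\hat r_s=\hat r_{xx}+\Omega\hat r,\\
\Omega=2(\ln E)_{xx}+\frac1{\sinh^22x}-1 .
\end{gathered}
\tag{3.13}
$$

This is a real form of the Yajima–Oikawa system [18] with a fixed background potential. Again $N$ does not appear. Gap probabilities of Gaussian matrices with a source obey differential equations of a different form [19].

## IV. Application to the metallic regime

### A. Structure of the expansion

We take $N=\infty$. The system (3.4) has the elementary solution

$$
U=\frac zs+\frac{z^2}{30},\qquad Y=-\frac{4z}{189},\qquad q=\frac{e^{-s/3}}s,\qquad r=\frac{e^{s/3}}s,
\tag{4.1}
$$

for which $A=2z/s$ and $C=-\frac13$. It describes a Gaussian with mean $1/s$ and variance $1/15$. It does not have the boundary values (3.12), so for the actual solution we write

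$$
U=\frac zs+\frac{z^2}{30}+u,\qquad Y=-\frac{4z}{189}+\frac v{zs}.
$$

Both $u$ and $v$ vanish at $z=0$.

The functions $s\Phi$ and $s\Theta$ have asymptotic power series at $s=0$, which start with 1 and can be differentiated term by term. For $\Phi$ this follows from $\tanh\pi k=1-2/(e^{2\pi k}+1)$, and for $\Theta$ from the Euler–Maclaurin formula.

The recursion (3.10) uses only products, derivatives and integrals. Every Taylor coefficient in $z$ therefore has a termwise differentiable expansion in the functions $s^k\ln^js$, with integer $k$ bounded below. The rest of this section is a calculation with these series.

By (B2), all moments of $g-1/s$ stay bounded as $s\to0$. The Taylor coefficients of $u$ are thus bounded. So are those of $v$, because $|p-g/3|\le g$. Neither series contains negative powers of $s$.

Put $\sigma=s\partial_s$, $\tilde A=(3\vartheta^2-\vartheta)u$ and $\Pi=s^2P=1-s^2u_{zs}$. Then

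$$
A=\frac{2z}s+\tilde A,\qquad C=-\frac13+\frac{(3\vartheta+1)v}{2s},\qquad \ell=\frac{\vartheta\Pi}{2\Pi},\qquad \eta=\frac{(\sigma-1)v}{2\Pi}.
$$

Multiplying (3.5) by $s^2$ and applying $2s\vartheta$ to (3.6), we find

$$
(\sigma-\vartheta)(\sigma+3\vartheta-1)\,u=(\Pi-1)\tilde A+\Pi\,(\ell^2+2\vartheta\ell+3\eta^2),
\tag{4.2}
$$

$$
(\sigma-\vartheta-1)(\sigma+3\vartheta)\,v=(\sigma+2\vartheta)\big[(1-\Pi^{-1})(\sigma-1)v\big]-2s\vartheta\big[z^{-1}(\mathcal N+\tilde A\eta)\big].
\tag{4.3}
$$

We say that $z^ns^k$ has *order* $k$ and *weight* $k-n$. The operations $s^2\partial\partial_s$ and $s/z$ raise the order by one and the weight by two. We claim that:

- neither $u$ nor $v$ contains logarithms;
- the terms of $v$ have weight at least 1;
- the terms of $u$ have weight 0 or weight at least 2.

Assume this for all orders below $k$. At order $k$, the right side of (4.3) involves only those lower orders. It is free of logarithms and has weight at least 3.

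On the polynomial in $\ln s$ that multiplies $z^ns^k$, the left side acts as $(k-n-1+D)(k+3n+D)$, where $D=d/d\ln s$. Since $n\ge1$, the second factor is invertible. If $k-n\ne1$, so is the first. The polynomial is then constant, and it vanishes for weights below 3. If $k-n=1$, the right side vanishes and the polynomial is again constant. This proves the claim for $v$ at order $k$.

The right side of (4.2) at order $k$ now involves only terms already treated. It is free of logarithms and has weight at least 2. The left side acts as $(k-n+D)(k+3n-1+D)$, and the same argument proves the claim for $u$.

We conclude that

$$
\kappa_n=\frac{\delta_{n1}}s+\frac{\delta_{n2}}{15}+n!\,c_{n0}\,s^n+O(s^{n+2}),
\tag{4.4}
$$

where $c_{n0}$ is the coefficient of $(zs)^n$ in $u$. These are exactly the coefficients that (4.2) leaves free, so they must be fixed by the boundary values.

### B. Reduction to a Hankel determinant

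We treat the Toda index as an additional variable, in the spirit of Ref. [20]. With the function (3.1) kept fixed, define for $a=0,1,2,\dots$

$$
H_a=\ln\left|\frac{\tau_{N+a}(z,s)}{\nu_N^a\,\tau_N(0,s)}\right|-\frac{az}3 .
$$

Then $H_0=U$ and $H_1=U+\ln q$. Let $\delta^2$ denote the central second difference in $a$. The Toda equation reads

$$
\delta^2H_a=\ln|\partial\partial_sH_a|\qquad(a\ge1).
\tag{4.5}
$$

As in (3.9), $\tau_{N+a}/\tau_N$ at $z=0$ is the Wronskian in $s$ of the functions $\prod_{m<N}(\partial_s-\mu_m)\int y^{-j}w\,d\lambda$, with $1\le j\le a$. By (3.3), $\int y^{-j}w\,d\lambda$ is obtained from $\int y^{-1}w\,d\lambda$ by a polynomial in $\partial_s$. Its leading term is $(-\partial_s)^{j-1}/(j-1)!^2$. Therefore

$$
e^{H_a(0,s)}=\frac{Z_a}{\prod_{i<a}i!^2},\qquad Z_a=\det[\partial_s^{i+j}\Phi_N]_{0\le i,j<a}.
\tag{4.6}
$$

This is the Hankel determinant of a positive measure, so it is positive, also for $N=\infty$. By (4.5), the Taylor coefficients of $H_a$ follow from those of $H_0$ and $H_1$ by derivatives, products and divisions by the $Z_b$. They converge as $N\to\infty$, and (4.5) and (4.6) persist in the limit.

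For $N=\infty$ we put

$$
H_a=\frac zs+\frac{z^2}{30}-a^2\ln s-\frac{as}3+R_a .
$$

Then

$$
\delta^2R_a=\ln(1-s^2\partial\partial_sR_a),\qquad R_0=u,\qquad R_1-R_0=\ln(sq)+\frac s3 .
\tag{4.7}
$$

The series $R_1-R_0$ has weight at least 1. Indeed, it is $O(s)$ at $z=0$, and $\vartheta$ maps it to $\ell+\eta$.

Denote the right side of the first equation in (4.7) by $G_a$. Summing twice gives

$$
R_a=R_0+a(R_1-R_0)+\sum_{b=1}^{a-1}(a-b)G_b .
$$

Since $s^2\partial\partial_s$ raises the order, this formula determines $R_a$ order by order in $s$, with coefficients polynomial in $a$.

Give $z^na^js^k$ the weight $k-n-j$. The operator $s^2\partial\partial_s$ raises the weight by two, and the sum over $b$ lowers it by at most two. By induction on the order, $R_a$ has no terms of negative weight.

Write the part of weight zero as $\sum c_{nj}z^na^js^{n+j}$. The terms of weight two in (4.7) are linear in this part, and they give

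$$
(j+1)(j+2)\,c_{n-1,j+2}=-n(n+j)\,c_{nj}.
$$

Iterating $n$ times from $j=0$, we obtain

$$
c_{n0}=2(-1)^nc_{0,2n}\qquad(n\ge1).
\tag{4.8}
$$

The numbers $c_{0j}$ involve only $z=0$, that is, only the determinant $Z_a$.

### C. Evaluation of the leading coefficients

We have $\partial_s^i\Phi=(\Lambda^iw)(0,s)$, which equals $i!\,\partial_\lambda^iw(0,s)$ plus lower $\lambda$-derivatives. Hence

$$
Z_a=\Big(\prod_{i<a}i!\Big)\det[\partial_\lambda^i\partial_s^jw]_{\lambda=0}.
$$

Put $\lambda=\sinh^2x$, $\xi=x^2$ and $w=(2x/\sinh2x)^{1/2}\,\omega(\xi,s)$. Both $d\lambda/d\xi$ and the prefactor equal 1 at the origin. The last determinant therefore equals $\omega_a(0,s)$, where $\omega_a=\det[\partial_\xi^i\partial_s^j\omega]_{0\le i,j<a}$.

The function $\omega$ obeys

$$
\omega_s=\partial_\xi\,\xi\,\partial_\xi\omega+\mathcal V\omega,\qquad
\mathcal V=\frac14\left(\frac1{\sinh^22x}-\frac1{4x^2}-1\right).
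$$

Since $w$ is the heat kernel of the hyperbolic plane, it has the standard short time expansion [21], which may be differentiated term by term. In our variables it reads

$$
\omega\sim s^{-1}\exp\big[-\xi/s+s\gamma(\xi)+O(s^2)\big].
$$

Substitution in the equation for $\omega$ gives $\partial_x(x\gamma)=\mathcal V$. Thus

$$
\gamma=\frac14\left(\frac1{4x^2}-\frac{\coth2x}{2x}-1\right).
\tag{4.9}
$$

The $\omega_a$ satisfy the Toda equation $\partial_\xi\partial_s\ln\omega_a=\omega_{a+1}\omega_{a-1}/\omega_a^2$. Writing

$$
\omega_a=\Big(\prod_{i<a}i!\Big)s^{-a^2}\exp(-a\xi/s+\hat R_a),
$$

we find

$$
\delta^2\hat R_a=\ln\Big(1+\frac{s^2}a\,\partial_\xi\partial_s\hat R_a\Big),\qquad \hat R_0=0,\qquad \hat R_1=s\gamma+O(s^2).
\tag{4.10}
$$

We solve this by the same double summation. The coefficient of $s^k$ in $\hat R_a$ is a polynomial in $a$ that vanishes at $a=0$ and has degree at most $k$. To see this, note that $a^{-1}s^2\partial_\xi\partial_s$ raises the order by one and lowers the degree by one, while the summation raises the degree by two.

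The terms of maximal degree form a power series $\Psi(\xi,\alpha)$ in $\alpha=as$. The nonlinear terms of the logarithm do not contribute to them. Hence

$$
\Psi_{\alpha\alpha}=\Psi_{\alpha\xi},\qquad \Psi(\xi,0)=0,\qquad \Psi_\alpha(\xi,0)=\gamma(\xi).
$$

The solution is $\Psi_\alpha=\gamma(\xi+\alpha)$.

Comparison with (4.6) shows that $R_a=\hat R_a+as/3$ at $z=\xi=0$. Integrating (4.9), we arrive at

$$
\sum_jc_{0j}\alpha^j=\frac\alpha3+\int_0^\alpha\gamma\,d\xi
=\frac\alpha{12}-\frac18\ln\frac{\sinh2\sqrt\alpha}{2\sqrt\alpha}
=\frac18\sum_{j\ge2}\frac{\zeta(2j)}j\left(-\frac{4\alpha}{\pi^2}\right)^j .
$$

With (4.8) this gives

$$
c_{n0}=\frac{\zeta(4n)}{8n}\left(-\frac{16}{\pi^4}\right)^n,
\tag{4.11}
$$

and (4.4) becomes (1.1).

The first three cases are

$$
\kappa_1=\frac1s-\frac s{45}+O(s^3),\qquad
\kappa_2=\frac1{15}+\frac{16s^2}{4725}+O(s^4),\qquad
\kappa_3=-\frac{2^{10}\cdot691}{638512875}\,s^3+O(s^5).
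$$

The same three coefficients follow, without Sections IV B and IV C, by inserting the series of $\Phi$ and $\Theta$ in $\langle g^2\rangle=-\dot\kappa_1=\Phi\Theta$, in the equation for $Y_0$, and in (3.11).

The coefficients (4.11) have the generating function

$$
\sum_{n\ge1}c_{n0}(zs)^n=-\frac18\sum_{m\ge1}\ln\left(1+\frac{16zs}{\pi^4m^4}\right).
\tag{4.12}
$$

## V. Coupled cavities versus disordered wires

The two closed systems have the same origin. All columns of the determinant (2.2) are time derivatives of one function, and the Laplace transform turns $\Lambda$ into a differential operator in $z$. The order of this operator accounts for their main differences.

For the coupled cavities the order is two. The shot noise drops out of $B$, the channel number stays in the coefficients, and the cumulants follow from ordinary differential equations started at $s=0$. The biased conductance increases with the coupling, since $U_{zs}>0$.

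For the wire the order is three, because $T$ is the reciprocal of the variable $y$ in which $\Lambda$ is polynomial. The shot noise is then needed as a second physical field, and the channel number drops out of the equations. The cumulants follow from the two functions $\Phi_N$ and $\Theta_N$. For a thick wire these are, up to normalization, the diagonal heat kernels of the hyperbolic plane and of the sphere. The biased conductance decreases with the length, since $U_{zs}<0$.

## VI. Summary

In both unitary Brownian motion ensembles, the conductance distribution obeys a closed evolution equation: (2.8) for the coupled dots and (3.4) for the wire. The equations for the wire are the same for every channel number and hold from the ballistic to the localized regime. They determine all cumulants through (3.10), and they lead to the metallic formula (1.1). The largest transmission eigenvalue is described at finite $N$ by (3.13).

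Formula (1.1) is proved for fixed $n$, with $N\to\infty$ taken first. It makes no claim about the far tails of the distribution. The whole derivation rests on the determinant (2.2), and we do not know whether a finite closed system exists for $\beta=1$ or $\beta=4$.

## Appendix A: Derivation of the Wronskian identities

Let $f_j=\partial_s^jf=\mathcal D^jf$. Let $\mathcal W_n$ be the monic operator of order $n$ that annihilates $f_0,\dots,f_{n-1}$, so that $\mathcal W=\mathcal W_N$. The determinant formula for $\mathcal W_n$ gives $\mathcal W_nf_n=\tau_{n+1}/\tau_n$.

The operator $J=\tilde r\,\mathcal W_{N-1}$ satisfies $Jf_j=\delta_{j,N-1}$ for $j<N$. Thus $\partial J$ annihilates these $N$ functions. Comparing leading coefficients,

$$
\partial J=\tilde r\,\mathcal W .
\tag{A1}
$$

For an operator $X$, put $\nabla X=X_s+X\mathcal D$, so that $\partial_s(Xf_j)=(\nabla X)f_j$. Both $\nabla\mathcal W$ and $\nabla J$ annihilate $f_0,\dots,f_{N-1}$. They are therefore left multiples of $\mathcal W$:

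$$
\nabla\mathcal W=B\mathcal W,\qquad \nabla J=B_1\mathcal W,
\tag{A2}
$$

with differential operators $B$ and $B_1$. Applying the first relation to $f_N$ gives $\tilde q_s=B\tilde q$.

Applying $\nabla$ to (A1) gives the operator identity $\partial B_1=\tilde r_s+\tilde rB$. Its adjoint, applied to the constant function 1, gives $\tilde r_s=-B^\dagger\tilde r$.

Next, for $j<N$,

$$
\mathcal W_sf_j=-\mathcal Wf_{j+1}=-\tilde q\,\delta_{j,N-1}.
$$

The operators $\mathcal W_s$ and $-\tilde qJ$ have order less than $N$ and agree on $N$ functions with nonzero Wronskian. Hence

$$
\mathcal W_s=-\tilde q\tilde r\,\mathcal W_{N-1}.
\tag{A3}
$$

By (A1), $\mathcal W_{N-1}=\partial^{N-1}-(U'+\tilde r'/\tilde r)\partial^{N-2}+\cdots$. The two leading coefficients of (A3) are therefore

$$
U_{zs}=\tilde q\tilde r,\qquad \tfrac12\partial_s(U''+U'^2-V)=\tilde q\tilde rU'+\tilde q\tilde r'.
$$

These are equivalent to the first two equations of (2.5).

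To find $B$, write $\mathcal S=\mathcal W\partial^{-N}=1+e_1\partial^{-1}+e_2\partial^{-2}+\cdots$. By (A2),

$$
\mathcal S_s+\mathcal S\,(\partial^N\mathcal D\,\partial^{-N})=B\mathcal S .
$$

We compare the nonnegative powers of $\partial$, using $\partial^{-1}d=d\,\partial^{-1}-d'\partial^{-2}+d''\partial^{-3}-\cdots$. This gives $B=d_3\partial^3+d_2\partial^2+b_1\partial+b_0$, where

$$
\begin{aligned}
b_1&=d_1-d_3'e_1-3d_3e_1',\\
b_0&=d_0+(d_1-d_2'+d_3''-b_1)e_1-2d_2e_1'-2d_3'e_2-3d_3(e_2'+e_1'').
\end{aligned}
$$

On inserting $e_1=-U'$ and $e_2=\frac12(U''+U'^2-V)$, the nonlinear terms cancel and (2.6) results.

Finally, (A1)–(A3) show that

$$
\mathcal L=\mathcal W\mathcal D\mathcal W^{-1}=B+\tilde q\,\partial^{-1}\tilde r,\qquad \mathcal L_s=[B,\mathcal L].
$$

This is the Lax representation.

## Appendix B: Exponential bounds for the conductance of the wire

For $\beta=2$ the DMPK equation implies [9]

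$$
\partial_s\langle e^{zg}\rangle=\big\langle[-zg^2+z^2(g_2-g_3)]\,e^{zg}\big\rangle .
\tag{B1}
$$

Put $\bar g=N/(1+Ns)$. We show that

$$
\langle e^{z(g-\bar g)}\rangle\le e^{z^2/4}\quad(z\ge0),\qquad\qquad
\langle e^{\bar g-g}\rangle\le4e^{1/4}\quad(s\le1).
\tag{B2}
$$

Let $X=z(g-\bar g)-z^2/4$. We have $\partial_s\bar g=-\bar g^2$ and $0\le g_2-g_3\le g/4$. Eq. (B1) therefore gives

$$
\partial_s\langle e^X\rangle\le-\langle(g+\bar g)Xe^X\rangle,
$$

with $\langle e^X\rangle\le1$ at $s=0$. We shall use $Xe^X\ge e^X-1$.

For $z>0$ we have $g+\bar g=2\bar g+z/4+X/z$. Hence

$$
\partial_s\langle e^X\rangle\le-(2\bar g+z/4)(\langle e^X\rangle-1),
$$

and $\langle e^X\rangle$ stays at most 1. This is the first bound. Letting $z\to0$ in it gives $\langle g\rangle\le\bar g\le1/s$.

For $z=-1$ we distinguish two cases.

- If $X\ge0$, then $-(g+\bar g)Xe^X\le-\bar g(e^X-1)$.
- If $X<0$, then $g+\bar g\le2\bar g+|X|$, and so $-(g+\bar g)Xe^X\le\bar g+1$.

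In both cases $-(g+\bar g)Xe^X\le-\bar g(e^X-2)+1$. For $s\le1$ we have $\bar g\ge\frac12$. Hence $\partial_s\langle e^X\rangle\le-\bar g(\langle e^X\rangle-4)$, which gives the second bound.
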